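\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\mathrm i}
\newcommand{\di}{\mathrm d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\bsi}{{\boldsymbol\sigma}}
\newcommand{\hh}{\mathsf h}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\title{\bf A short proof of the large deviation principle\\ for rogue waves in deep water}
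\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berti, Grande, Maspero and Staffilani determined the logarithmic probability that a periodic gravity wave in deep water, issued from Gaussian data of size $\eps$, has a crest of size $\eps^{1-\delta}$ at a late time. Their theorem reaches times $\eps^{-\frac52(1-\delta)+}$ for every $\delta\in(0,1)$ and, by a second argument, times $\eps^{-3(1-\delta)+}$ for $\delta>\frac35$. We give one short argument that reaches the longer times for every $\delta\in(0,1)$. The main observation is that conservation of momentum forces the nonlinear frequency shift to detune every five-wave resonance. Waves concentrated on finitely many modes, with generic amplitudes, therefore follow the explicit integrable flow during the whole time interval, and an initial datum that focuses at a prescribed time can be written down. The lower bound becomes the Gaussian measure of a product of discs. Given the known long time existence theorem, the proof uses no paradifferential calculus, no Lipschitz estimate of the flow and no fixed point theorem.
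\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A rogue wave is a crest far higher than those of the surrounding sea. One way to produce it is \emph{dispersive focusing}: many Fourier modes, each travelling at its own speed, reach the same point in phase. In a linear Gaussian sea of standard deviation $\sigma$, a crest of height $\mathtt H\gg\sigma$ arises in this way with probability roughly $\exp(-\mathtt H^2/2\sigma^2)$. The nonlinear evolution does not preserve Gaussian laws, and one would like to know how long this prediction survives.

Dematteis, Grafke and Vanden-Eijnden \cite{DGV} cast the question as a large deviation problem. Garrido, Grande, Kurianski and Staffilani \cite{GGKS} gave a rigorous answer for the cubic Schr\"odinger equation, and their result was extended to rougher data in \cite{FY,LW}. The full water waves system was treated by Berti, Grande, Maspero and Staffilani \cite{BGMS}, whose method was then adapted to KdV by Berforini D'Aquino and Grande \cite{BdG}.

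This paper gives a simpler proof of the theorem of \cite{BGMS}. Informally, we show the following (see Theorem \ref{thm:main}).

\medskip
$\bullet$ \emph{For gravity waves in deep water and a height $\mathtt H\approx\sigma^{1-\delta}$, with any $\delta\in(0,1)$, the linear prediction is correct on the logarithmic scale at all times $|t|\le\mathtt H^{-3+}$.}
\medskip

The difficult half is the lower bound, for which one must show that the nonlinear phases can be aligned at time $t$ with sufficient probability. In \cite{BGMS} this is done in two ways. Up to times $\mathtt H^{-5/2+}$ the solution is compared with an integrable flow, which is shown to preserve Gaussianity. For longer times the phases are treated as unknown functions of the data. They are aligned by a random Brouwer theorem, and the alignment is extended to nearby data by a Lipschitz estimate for the flow, which requires a new version of the paradifferential normal form of \cite{BFP}. The Lipschitz constant $e^{C|t|}$ leads to the restriction $\delta>\frac35$.

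We observe that the lower bound concerns only data very close to a finite sum of plane waves, and that for such data the phases can be computed up to times $\mathtt H^{-3+}$. This replaces both arguments and removes the restriction.

\subsection{Main results}

Let $\T:=\R/2\pi\Z$, and let an ideal irrotational fluid fill $\{(x,y)\in\T\times\R: y<\eta(t,x)\}$. If $\psi$ is the trace of the velocity potential on the surface and gravity equals $1$, the motion is governed by the Zakharov--Craig--Sulem system \cite{Zak,CS}
\begin{equation}\label{ww}
\partial_t\eta=G(\eta)\psi,\qquad
\partial_t\psi=-\eta-\frac{\psi_x^2}{2}+\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)} .
\end{equation}
Here $G(\eta)$ is the Dirichlet--Neumann operator of the fluid domain, $\eta$ has zero mean, and $\psi$ is taken modulo constants. The system commutes with translations in $x$ and has the Hamiltonian $H=\frac12\int_\T(\psi\,G(\eta)\psi+\eta^2)\,\di x$.

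\paragraph{Random initial data.}
Fix $\mathtt b>0$ and put $c_k:=e^{-\mathtt b|k|}$ for $k\in\Z_*:=\Z\setminus\{0\}$. As in \cite{BGMS}, we take
\begin{equation}\label{data}
\eta_0=\frac{\eps}{\sqrt\pi}\sum_{n\ge1}c_n(\alpha_n\cos nx+\beta_n\sin nx),\qquad
\psi_0=\frac{\eps}{\sqrt\pi}\sum_{n\ge1}\frac{c_n}{\sqrt n}(\gamma_n\cos nx+\delta_n\sin nx),
\end{equation}
with independent standard real Gaussians $\alpha_n,\beta_n,\gamma_n,\delta_n$. The variance of $\eta_0(x)$ is $\eps^2\bsi^2$, where
\[
\bsi^2:=\frac1{2\pi}\sum_{k\in\Z_*}c_k^2 .
\]

\paragraph{Complex variables.}
We work with
\[
\zeta:=\frac1{\sqrt2}\big(|D|^{-\frac14}\eta+\im|D|^{\frac14}\psi\big)=\frac1{\sqrt{2\pi}}\sum_{k\in\Z_*}\zeta_ke^{\im kx},
\]
for which \eqref{ww} reads $\dot\zeta_k=-\im\,\partial H/\partial\bar\zeta_k$, with linear part $-\im|k|^{1/2}\zeta_k$. Writing $\theta_k:=\arg\zeta_k\in(-\pi,\pi]$, we have
\begin{equation}\label{eta}
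\eta(x)=\frac1{\sqrt\pi}\sum_{k\in\Z_*}|k|^{\frac14}|\zeta_k|\cos(\theta_k+kx)\ \le\ \hh(\zeta):=\frac1{\sqrt\pi}\sum_{k\in\Z_*}|k|^{\frac14}|\zeta_k| .
\end{equation}
The datum \eqref{data} has Fourier coefficients
\begin{equation}\label{gk}
\zeta_{0k}=\eps\,c_k|k|^{-\frac14}g_k,\qquad g_{\pm n}:=\tfrac12(\alpha_n\pm\delta_n)+\tfrac{\im}2(\gamma_n\mp\beta_n).
\end{equation}
By orthogonal invariance of the Gaussian law, the $g_k$ are independent, each with density $\pi^{-1}e^{-|g|^2}$ on $\mathbb C$.

\paragraph{Statements.}
Let $\mathfrak R^t(\lambda)$ be the event that the solution of \eqref{ww}--\eqref{data}, as given by the Cauchy theory of \cite{ABZ}, exists up to time $t$ and satisfies $\sup_x\eta(t,x)\ge\lambda$.

\begin{thm}[\bf Probability of a rogue wave]\label{thm:main}
Let $\lambda_0>0$, $\delta\in(0,1)$ and $0<\kappa\le1-\delta$. Then
\begin{equation}\label{LDP}
\lim_{\eps\to0^+}\eps^{2\delta}\log\P\big(\mathfrak R^t(\lambda_0\eps^{1-\delta})\big)=-\frac{\lambda_0^2}{2\bsi^2},
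\qquad\text{uniformly for }|t|\le\eps^{-3(1-\delta)+\kappa}.
\end{equation}
\end{thm}

Some comments are in order.

\begin{enumerate}
\item {\sc Range of validity.} Theorem 1.1 of \cite{BGMS} is the limit \eqref{LDP} for $|t|\le\eps^{-\frac52(1-\delta)+\kappa}$, and for $|t|\le\eps^{-3(1-\delta)+\kappa}$ when $\delta>\frac35$. Both cases are contained in Theorem \ref{thm:main}. To our knowledge, the longer range is new for $\delta\le\frac35$.

\item {\sc Quoted results.} We use three published deterministic facts, stated in Section \ref{sec:known}: the analyticity of $G(\eta)$, the cubic lifespan of small solutions, and the formal quartic normal form. All three are also inputs of \cite{BGMS}. No result proved in \cite{BGMS} is used.

\item {\sc What we use in exchange.} We rely on the exact formula for the nonlinear frequencies, whereas the probabilistic argument of \cite{BGMS} needs only that they are real Lipschitz functions of the actions. We also spend a number of derivatives that grows as $\kappa\to0$. This costs nothing, because the data \eqref{data} are analytic.

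\item {\sc Origin of the ideas.} The upper bound follows the scheme of \cite{GGKS,BGMS}. Normal forms that lose derivatives, used together with a bound on a higher norm, appear in Bambusi \cite{Bam05} and, for rogue waves, in \cite{BdG}. Breaking linear resonances by the amplitude dependence of the frequencies is a classical idea. For PDEs see Kuksin--P\"oschel \cite{KP}, Bambusi \cite{Bam99} (for data concentrated on finitely many modes), Bourgain \cite{Bou}, and the rational normal forms of \cite{BFG,BG}, where the lowest mode of a monomial also governs its divisor. Feola and Giuliani \cite{FG} use this dependence to construct quasi-periodic water waves on generic sets of modes. Our contribution is the nondegeneracy Lemma \ref{lem:twist}, the stability Theorem \ref{thm:stab}, and their use in the lower bound.
\end{enumerate}

The same proof gives the second main result of \cite{BGMS}, again for all $\delta$. Let $\mathfrak P^t(M,\epsilon)$ be the event that the solution exists up to time $t$ and that $|\theta_k(t)|\le\epsilon$ for $0<|k|\le M$.

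\begin{thm}[\bf Dispersive focusing]\label{thm:df}
For every $M\in\N$ and $0<\kappa'<\kappa$, Theorem \ref{thm:main} remains true with $\mathfrak R^t(\lambda_0\eps^{1-\delta})$ replaced by $\mathfrak R^t(\lambda_0\eps^{1-\delta})\cap\mathfrak P^t(M,\eps^{\kappa'})$.
\end{thm}

Theorem 1.2 of \cite{BGMS} corresponds to $\delta>\frac35$ and $\kappa'=\kappa/5$.

\subsection{Ideas of the proof}

Throughout the paper we set
\begin{equation}\label{param}
\rho:=\eps^{1-\delta},\qquad\gamma:=\frac{\kappa}{1-\delta}\in(0,1],\qquad T:=\rho^{-3+\gamma}=\eps^{-3(1-\delta)+\kappa}.
\end{equation}

\noindent{\bf Derivatives may be lost.}
Outside a negligible event, the datum has size $\rho$ in \emph{every} Sobolev space. By \cite{BFP}, so does the solution for $|t|\le T$. We can therefore use the formal normal form transformation, truncated to a cubic polynomial, although it is unbounded. It shows that the moduli $|\zeta_k|$ are almost constant, and this gives the upper bound.

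\smallskip
\noindent{\bf Detuning.}
Five-wave interactions, some of which are exactly resonant \cite{CW,DLZ}, change the actions at a rate $\rho^5$. This could shift the phases by $\rho^5t^2$, which is the source of the threshold $\rho^{-5/2}$. Near a finite sum of plane waves, however, only finitely many interactions matter. For generic amplitudes each of them oscillates with frequency at least $c\rho^2$. One integration by parts then shows that the actions move only by $\rho^3$, and the phases by $\rho^3T\ll1$.

\smallskip
\noindent{\bf An explicit focusing datum.}
We choose the crest that we want at time $t$ and run the integrable flow backwards. All data within distance $\rho^2$ of the result produce that crest. This precision costs only a factor $\exp(-C\log^2\eps)$ in probability.

\paragraph{Organization of the paper.}
Part \ref{partI} is deterministic and ends with Theorem \ref{thm:stab}. Part \ref{partII} proves Theorems \ref{thm:main} and \ref{thm:df}. Appendix \ref{app} justifies the truncated normal form.

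\paragraph{Notation.}
We identify a function of zero mean with its Fourier sequence, and write $e_k$ for the standard basis sequences. The norm of $H^s$ is $\|\zeta\|_s^2=\sum_{k}|k|^{2s}|\zeta_k|^2$. Note that $\hh$ is a norm and that $\hh(\zeta)\le C\|\zeta\|_1$. We put $z^+:=z$ and $z^-:=\bar z$.

Let $f$ depend on $\rho$, on $t\in[-T,T]$, and possibly on further parameters such as the initial datum. We write
\begin{equation}\label{O}
f=\cO(\rho^\alpha)\quad\text{if for \emph{every} $s\ge0$ there are $C_s,\rho_s>0$ such that $\|f\|_s\le C_s\rho^\alpha$ for $\rho\le\rho_s$},
\end{equation}
uniformly in $t$ and in the parameters. For scalars the norm is the modulus. A finite loss of derivatives does not affect this notation.

\part{Deterministic water waves}\label{partI}

\section{Normal form and control of the phases}

\subsection{Known results}\label{sec:known}

\begin{thm}[{\bf Analyticity} {\cite[Theorem 1.2]{BMV}}]\label{thm:DN}
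Let $r\ge\frac72$ with $r+\frac12\in\N$. The map $\eta\mapsto G(\eta)$ is analytic from a neighborhood of $0$ in $H^r(\T)$ to the space of bounded operators $H^r(\T)\to H^{r-1}(\T)$.
\end{thm}

Write \eqref{ww} as $\dot\zeta=X(\zeta)$. By Theorem \ref{thm:DN} with $r=s+\frac32$ and the algebra property of Sobolev spaces, $X$ is real analytic from a neighborhood of $0$ in $H^{s+2}$ to $H^s$, for every integer $s\ge2$. The same holds for the surface velocities
\[
B:=\frac{G(\eta)\psi+\eta_x\psi_x}{1+\eta_x^2},\qquad V:=\psi_x-\eta_xB .
\]

\begin{thm}[{\bf Long time existence} {\cite[Theorem 1.2]{BFP}}]\label{thm:BFP}
For every sufficiently large $r$ there are $\mu_0,c,C>0$ with the following property. If $\eta_0$ has zero mean and
\[
\|(\eta_0,\psi_0)\|_{H^{r+1/2}\times H^{r+1/2}}+\|(V,B)|_{t=0}\|_{H^r\times H^r}\le\mu\le\mu_0,
\]
then \eqref{ww} has a unique classical solution for $|t|\le c\mu^{-3}$. It is continuous in time with values in these spaces and satisfies $\|(\eta,\psi)(t)\|_{H^r\times H^r}\le C\mu$.
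\end{thm}

If $\zeta_0=\cO(\rho)$, then for each $r$ the hypothesis holds with $\mu$ a constant multiple of $\rho$. Since $\rho^3T\to0$, we obtain
\begin{equation}\label{apriori}
\zeta_0=\cO(\rho)\quad\Longrightarrow\quad\text{for small $\rho$ the solution exists on $[-T,T]$, and }\zeta=\cO(\rho).
\end{equation}
This is our only use of Theorem \ref{thm:BFP}. The third fact is purely algebraic.

\begin{defn}[\bf Polynomials]
A \emph{formal polynomial} of degree $n$ is an expression
\begin{equation}\label{poly}
P(z)_k=\sum_{\sigma_1j_1+\dots+\sigma_nj_n=k}p^{\sigma}_{j}\,z_{j_1}^{\sigma_1}\cdots z_{j_n}^{\sigma_n},\qquad k,j_i\in\Z_*,\quad\sigma_i\in\{+,-\},
\end{equation}
with complex coefficients that are symmetric in the pairs $(j_i,\sigma_i)$. It is \emph{tempered} if $|p_j^\sigma|\le C\max_i|j_i|^\nu$ for some $C,\nu\ge0$.
\end{defn}

By the $\ell^1$ convolution inequality, the real $n$-linear map associated with a tempered polynomial satisfies
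\begin{equation}\label{multi}
\|P(z^{(1)},\dots,z^{(n)})\|_s\le C_s\prod_{i=1}^n\|z^{(i)}\|_{s+\nu+1}\qquad\text{for all }s\ge0 .
\end{equation}

\begin{thm}[{\bf Formal integrability} \cite{DZ,CW,CS16}]\label{thm:ZD}
There is a formal symplectic change of variables $z=\zeta+P_2(\zeta)+P_3(\zeta)+\cdots$, with $P_n$ a formal polynomial of degree $n$, that transforms $H$ into
\[
\sum_k|k|^{\frac12}I_k+\frac1{4\pi}\sum_k|k|^3(I_k^2-2I_kI_{-k})+\frac1\pi\sum_{kj>0,\ |j|<|k|}|k|\,j^2\,(I_k-I_{-k})I_j,\qquad I_k:=|z_k|^2,
\]
plus terms of degree at least five.
\end{thm}

This form of the result is recorded in \cite{BFP} (Theorem 1.4 of the arXiv version). Differentiating in $I_k$, we find that the transformed equation is $\dot z_k=-\im\cL_k(z)z_k$ up to terms of degree at least four, with the real frequencies
\begin{equation}\label{L}
\cL_k(z):=|k|^{\frac12}+\frac1\pi\sum_{j\in\Z_*}kj\,\min(|k|,|j|)\,|z_j|^2-\frac{|k|^3}{2\pi}|z_k|^2 .
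\end{equation}

\subsection{The normal form and the moduli}

\begin{prop}[\bf Normal form]\label{prop:NF}
There is a tempered polynomial $Q$ of degree four with the following property. If $\zeta_0=\cO(\rho)$, there is a function $z=\zeta+\cO(\rho^2)$, of class $C^1$ on $[-T,T]$, such that
\begin{equation}\label{NF}
\dot z_k=-\im\cL_k(z)z_k+Q(z)_k+R_k,\qquad R=\cO(\rho^5).
\end{equation}
\end{prop}

The proof, given in Appendix \ref{app}, is a Taylor expansion. To remove the first term of \eqref{NF}, define
\[
\vartheta_k(t):=\int_0^t\cL_k(z(\tau))\,\di\tau,\qquad U(t)f:=\big(e^{-\im\vartheta_k(t)}f_k\big)_k,\qquad y:=U^{-1}z .
\]
The operator $U(t)$ is an isometry of every $H^s$, we have $\cL_k(z)=\cL_k(y)$, and $\dot y=U^{-1}(Q(Uy)+R)$. Since $\rho^5T\le\rho^2$, it follows that
\begin{equation}\label{y}
\zeta=Uy+\cO(\rho^2),\qquad\dot y=\cO(\rho^4),\qquad y(t)=\zeta_0+\int_0^tU^{-1}Q(Uy)\,\di\tau+\cO(\rho^2).
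\end{equation}
The integral is $\cO(\rho^4T)=\cO(\rho^{1+\gamma})$. This proves the following counterpart of \cite[Lemma 5.1]{BGMS}.

\begin{cor}[\bf Almost conservation of the moduli]\label{cor:mod}
If $\zeta_0=\cO(\rho)$, then $y=\zeta_0+\cO(\rho^{1+\gamma})$ and $\zeta=U\zeta_0+\cO(\rho^{1+\gamma})$.
\end{cor}

\subsection{Detuning and the phases}

Fix $N\in\N$ and let $S:=\{k:0<|k|\le N\}$. Vectors indexed by $S$ are extended by zero to $\Z_*$. The five-wave interactions driven by the modes in $S$ are labelled by the finite set
\[
\cM:=\Big\{m=e_k-\sum_{i=1}^4\sigma_ie_{j_i}\ :\ j_i\in S,\ \ \sigma_i=\pm,\ \ k=\sum_{i=1}^4\sigma_ij_i\ne0\Big\}.
\]
By \eqref{L}, the frequency of the interaction $m$ is
\begin{equation}\label{Lambda}
\sum_km_k\cL_k(z)=\Omega_m+\Lambda_m(z),\qquad\Omega_m:=\sum_km_k|k|^{\frac12},\qquad\Lambda_m(z):=\sum_j\Lambda_{mj}|z_j|^2,
\end{equation}
where
\[
\Lambda_{mj}=\frac j\pi\sum_km_k\,k\,\min(|k|,|j|)-\frac{|j|^3}{2\pi}m_j .
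\]
Since $m$ has finite support, $|\Lambda_{mj}|\le C_m|j|$. Thus $\Lambda_m$ is a bounded quadratic form on $H^1$. We call $a\in(0,\infty)^S$ \emph{nonresonant} if $\Lambda_m(a)\neq0$ for all $m\in\cM$.

\begin{lem}[\bf Detuning]\label{lem:twist}
The nonresonant vectors are dense in $(0,\infty)^S$.
\end{lem}

\begin{proof}
Let $m\in\cM$. The integer $\sum_km_k$ is odd, so $m\ne0$. Since $\sum_kkm_k=0$, the support of $m$ has at least two points, and at most one of them lies outside $S$. Hence a point $\ell$ of least modulus in the support belongs to $S$. On the support we have $\min(|k|,|\ell|)=|\ell|$, and therefore
\[
\Lambda_{m\ell}=\frac{\ell|\ell|}{\pi}\sum_kkm_k-\frac{|\ell|^3}{2\pi}m_\ell=-\frac{|\ell|^3}{2\pi}m_\ell\ne0 .
\]
So each of the finitely many $\Lambda_m$ is a nonzero polynomial on $\R^S$, and their product vanishes on a set with empty interior.
\end{proof}

\begin{thm}[\bf Stability of the phases]\label{thm:stab}
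Fix a nonresonant $a\in(0,\infty)^S$. Let $v$ be any sequence with $|v_k|=\rho a_k$ for all $k\in\Z_*$, and let $\zeta_0=v+\cO(\rho^2)$. Then
\begin{equation}\label{stab}
\zeta(t)=\big(e^{-\im t\cL_k(\rho a)}v_k\big)_k+\cO(\rho^{1+\gamma}),
\end{equation}
uniformly in $|t|\le T$ and in the arguments of the $v_k$.
\end{thm}

\begin{proof}
Put $w:=y-v$. Corollary \ref{cor:mod} gives $w=\cO(\rho^{1+\gamma})$, and \eqref{y} gives
\begin{equation}\label{w}
w(t)=\int_0^tU^{-1}Q(Uv)\,\di\tau+\int_0^tU^{-1}\big[Q(Uv+Uw)-Q(Uv)\big]\,\di\tau+\cO(\rho^2).
\end{equation}

\noindent{\sc Step 1: the first integral is $\cO(\rho^2)$.}
Since $v$ is supported in $S$, \eqref{poly} shows that $U^{-1}Q(Uv)$ is a sum, over a fixed finite set of indices, of terms $q\,e^{\im\varphi(\tau)}e_k$. In each term $q=\cO(\rho^4)$ is independent of time, and $\varphi=\sum_jm_j\vartheta_j$ for some $m\in\cM$. By \eqref{Lambda} and \eqref{y},
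\[
\dot\varphi=\Omega_m+\Lambda_m(y)=\Omega_m+\rho^2\Lambda_m(a)+\cO(\rho^{2+\gamma}),\qquad
|\ddot\varphi|\le C\|y\|_1\|\dot y\|_1\le C\rho^5 .
\]
Hence $|\dot\varphi|\ge c\rho^2$ on $[-T,T]$ for small $\rho$. This is clear if $\Omega_m\ne0$, and it follows from $\Lambda_m(a)\ne0$ if $\Omega_m=0$. Integrating by parts,
\[
\Big|\int_0^te^{\im\varphi}\,\di\tau\Big|
=\Big|\Big[\frac{e^{\im\varphi}}{\dot\varphi}\Big]_0^t+\int_0^t\frac{\ddot\varphi}{\dot\varphi^2}\,e^{\im\varphi}\,\di\tau\Big|
\le C(\rho^{-2}+\rho T)\le2C\rho^{-2}.
\]
Multiplying by $q$ and summing proves the claim.

\smallskip
\noindent{\sc Step 2: $w=\cO(\rho^2)$.}
Suppose that $w=\cO(\rho^\alpha)$ with $\alpha\ge1$. By \eqref{multi}, the second integral in \eqref{w} is $\cO(T\rho^{3+\alpha})=\cO(\rho^{\alpha+\gamma})$. Together with Step 1 this gives
\[
w=\cO\big(\rho^{\min(2,\,\alpha+\gamma)}\big).
\]
Starting from $\alpha=1$, we reach $\alpha=2$ after $\lceil1/\gamma\rceil$ repetitions. Each repetition loses finitely many derivatives, which \eqref{O} allows.

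\smallskip
\noindent{\sc Step 3: the phases.}
For $k\in S$, Step 2 and \eqref{L} give $\cL_k(y)=\cL_k(\rho a)+\cO(\rho^3)$. Therefore $\vartheta_k(t)=t\cL_k(\rho a)+\cO(\rho^\gamma)$. Inserting this in $\zeta=Uv+\cO(\rho^2)$ yields \eqref{stab}.
\end{proof}

\part{The probability of rogue waves}\label{partII}

We prove the upper bound for $\mathfrak R^t$ and the lower bound for the smaller event $\mathfrak R^t\cap\mathfrak P^t$. Together these give Theorems \ref{thm:main} and \ref{thm:df}.

\section{The upper bound}

The following tail estimate is standard; compare \cite[Section 2]{GGKS}.

\begin{lem}[\bf Gaussian tail]\label{lem:tail}
Let $b=(b_k)$ be positive and summable. There is $C>0$ such that, for all $u>0$,
\[
\P\Big(\sum_kb_k|g_k|\ge u\Big)\le\exp\Big(-\frac{u^2}{\sum_kb_k^2}+Cu\Big).
\]
\end{lem}

\begin{proof}
We have $\P(|g_k|>r)=e^{-r^2}$. Hence, for $\xi\ge0$,
\[
\E\,e^{\xi|g_k|}=1+\xi\int_0^\infty e^{\xi r-r^2}\,\di r\le1+\sqrt\pi\,\xi\,e^{\xi^2/4}\le e^{\sqrt\pi\,\xi+\xi^2/4}.
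\]
By independence and Markov's inequality, the probability is at most $\exp\big(-\xi u+\sqrt\pi\,\xi\sum b_k+\frac14\xi^2\sum b_k^2\big)$. Take $\xi=2u/\sum b_k^2$.
\end{proof}

\begin{prop}[\bf Upper bound]\label{prop:up}
Under the assumptions of Theorem \ref{thm:main},
\[
\limsup_{\eps\to0^+}\ \sup_{|t|\le T}\ \eps^{2\delta}\log\P\big(\mathfrak R^t(\lambda_0\rho)\big)\le-\frac{\lambda_0^2}{2\bsi^2}.
\]
\end{prop}

\begin{proof}
Choose $K>0$ with $K^2/\sum_kc_k\ge\lambda_0^2/2\bsi^2$, and let
\[
\cB:=\Big\{\sum_kc_k^{1/2}|g_k|\le K\eps^{-\delta}\Big\}.
\]
On $\cB$, \eqref{gk} gives $|\zeta_{0k}|\le K\rho\,c_k^{1/2}$, so $\zeta_0=\cO(\rho)$ uniformly on $\cB$. By \eqref{eta} and Corollary \ref{cor:mod}, we have on $\cB$, for all $|t|\le T$,
\[
\sup_x\eta(t,x)\le\hh(\zeta(t))\le\hh(\zeta_0)+C\rho^{1+\gamma}=\frac{\eps}{\sqrt\pi}\sum_kc_k|g_k|+C\rho\,\eps^\kappa .
\]
Consequently
\[
\P\big(\mathfrak R^t(\lambda_0\rho)\big)\le\P(\cB^c)+\P\Big(\sum_kc_k|g_k|\ge\sqrt\pi\,(\lambda_0-C\eps^\kappa)\,\eps^{-\delta}\Big).
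\]
Apply Lemma \ref{lem:tail} to both terms and recall that $\sum_kc_k^2=2\pi\bsi^2$.
\end{proof}

\section{The lower bound and dispersive focusing}

As usual for Gaussian large deviations, we estimate the measure of a small neighborhood of a nearly optimal datum. Theorem \ref{thm:stab} tells us which datum to take.

\begin{prop}[\bf Lower bound]\label{prop:low}
Under the assumptions of Theorems \ref{thm:main} and \ref{thm:df},
\begin{equation}\label{low}
\liminf_{\eps\to0^+}\ \inf_{|t|\le T}\ \eps^{2\delta}\log\P\big(\mathfrak R^t(\lambda_0\rho)\cap\mathfrak P^t(M,\eps^{\kappa'})\big)\ge-\frac{\lambda_0^2}{2\bsi^2}.
\end{equation}
\end{prop}

\begin{proof}
Fix $N\ge M$ and a nonresonant $a\in(0,\infty)^S$ with $\hh(a)>\lambda_0$. Given a target time $|t_*|\le T$, define
\[
v_k:=\rho\,a_k\,e^{\im t_*\cL_k(\rho a)},\qquad g_k^*:=\frac{|k|^{1/4}v_k}{\eps\,c_k},\qquad
\cN:=\big\{|g_k-g_k^*|\le\eps\,c_k^{-1/2}\ \text{ for all }k\in\Z_*\big\}.
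\]
The constants below may depend on $N$ and $a$, but not on $t_*$.

\smallskip
\noindent{\sc Step 1: every datum in $\cN$ focuses.}
On $\cN$ we have $|\zeta_{0k}-v_k|\le\eps^2c_k^{1/2}\le\rho^2c_k^{1/2}$, so $\zeta_0=v+\cO(\rho^2)$. Theorem \ref{thm:stab} gives
\begin{equation}\label{focus}
\zeta(t_*)=\rho\,a+\cO(\rho^{1+\gamma}).
\end{equation}
Recall that $\rho^\gamma=\eps^\kappa$ and that $a_k>0$ on $S$. It follows that $\eta(t_*,0)\ge\rho\,(\hh(a)-C\eps^\kappa)$, and that $|\theta_k(t_*)|\le C\eps^\kappa$ for $k\in S$. Hence, for small $\eps$,
\[
\cN\subset\mathfrak R^{t_*}(\lambda_0\rho)\cap\mathfrak P^{t_*}(M,\eps^{\kappa'}).
\]

\noindent{\sc Step 2: the probability of $\cN$.}
By independence, $\P(\cN)$ is a product over $k$. For $k\in S$ the disc has radius at least $\eps$, so the factor is at least $\eps^2\exp(-(|g_k^*|+\eps)^2)$. For $k\notin S$ the disc is centered at $0$, and the factor is
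\[
1-e^{-\eps^2/c_k}\ge(1+c_k\eps^{-2})^{-1}.
\]
We have $\sum_k\log(1+c_k\eps^{-2})\le C\log^2\eps$. Indeed, each term with $|k|\le2|\log\eps|/\mathtt b$ is at most $C|\log\eps|$, and the other terms have a bounded sum. Since $|g_k^*|=\eps^{-\delta}|k|^{1/4}a_k/c_k$, we obtain
\[
\log\P(\cN)\ge-\eps^{-2\delta}J(a)-C\log^2\eps,\qquad J(a):=\sum_{k\in S}\frac{|k|^{1/2}a_k^2}{c_k^2}.
\]
Thus the left side of \eqref{low} is at least $-J(a)$.

\smallskip
\noindent{\sc Step 3: the choice of $a$.}
The vector $a^*\in(0,\infty)^S$ given by
\[
a_k^*:=\sqrt\pi\,\lambda_0\,\frac{|k|^{-1/4}c_k^2}{\sum_{j\in S}c_j^2}
\qquad\text{satisfies}\qquad\hh(a^*)=\lambda_0,\qquad J(a^*)=\frac{\pi\lambda_0^2}{\sum_{j\in S}c_j^2}.
\]
It lies in the closure of the open set $\{a\in(0,\infty)^S:\hh(a)>\lambda_0\}$. By Lemma \ref{lem:twist}, it is a limit of nonresonant vectors in that set. So the left side of \eqref{low} is at least $-J(a^*)$, and $J(a^*)\to\lambda_0^2/2\bsi^2$ as $N\to\infty$.
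\end{proof}

Propositions \ref{prop:up} and \ref{prop:low} prove Theorems \ref{thm:main} and \ref{thm:df}.

\begin{rk}
The proof also covers two variants found in \cite{BGMS}. Theorem 3.1 there intersects $\mathfrak R^t$ with the ball $\|(\eta_0,\psi_0)\|_{H^s\times H^{s+1/2}}\le\mathtt R\rho$, for large $s$ and $\mathtt R$. Existence on this ball is Theorem \ref{thm:BFP}. Since $\|a^*\|_{s+1/4}$ is bounded uniformly in $N$, for $\mathtt R$ large the ball contains $\cN$ whenever $a$ is close to $a^*$ and $\eps$ is small. The limit is therefore unchanged. Also, in \cite[Section 5.3]{BGMS} the phases are read off a complex variable built from Alinhac's good unknown. That variable equals $\zeta+\cO(\rho^2)$, so it satisfies \eqref{focus} as well.
\end{rk}

\appendix

\section{Proof of the normal form}\label{app}

We prove Proposition \ref{prop:NF}.

\smallskip
\noindent{\bf Taylor expansion.}
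Let $X_n$ be the term of degree $n$ in the Taylor series of $X$, so that $X_1=-\im|D|^{1/2}$. It comes from a bounded symmetric real $n$-linear map $(H^4)^n\to H^2$ that commutes with translations. Split this map into parts that are complex linear ($\sigma_i=+$) or antilinear ($\sigma_i=-$) in the $i$-th argument, and evaluate each part on $(e_{j_1},\dots,e_{j_n})$. By translation invariance the result is a multiple of $e_k$ with $k=\sum_i\sigma_ij_i$, and it vanishes if $k=0$. Its size is at most $C\prod_i|j_i|^4$. Hence $X_n$ is a tempered polynomial. By analyticity and \eqref{apriori},
\begin{equation}\label{taylor}
\dot\zeta=X_1\zeta+X_2(\zeta)+X_3(\zeta)+X_4(\zeta)+\cO(\rho^5).
\end{equation}
The field $Z(z):=(-\im\cL_k(z)z_k)_k$ equals $X_1z+Z_3(z)$, with $Z_3$ tempered of degree three. Substituting tempered polynomials into one another produces tempered polynomials, because each intermediate index is a signed sum of the $j_i$.

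\smallskip
\noindent{\bf The transformation is tempered.}
Let $\Phi:=\mathrm{Id}+P_2+P_3$, with $P_2,P_3$ from Theorem \ref{thm:ZD}. That theorem says that the formal series
\begin{equation}\label{defect}
\di\Phi(\zeta)[X(\zeta)]-Z(\Phi(\zeta))
\end{equation}
has no terms of degree at most three. With $\mathcal AP:=\di P(\zeta)[X_1\zeta]-X_1P(\zeta)$, this means
\begin{equation}\label{homol}
\mathcal AP_2=-X_2,\qquad\mathcal AP_3=Z_3-X_3-\di P_2[X_2].
\end{equation}
The operator $\mathcal A$ multiplies the coefficient $p_j^\sigma$ in \eqref{poly} by $\im\Delta$, where
\[
\Delta:=|k|^{\frac12}-\sum_{i=1}^n\sigma_i|j_i|^{\frac12}.
\]
For $n=2$, one of $|k|,|j_1|,|j_2|$ is the sum of the other two. Their square roots are then the sides of a nondegenerate triangle, so $\Delta\ne0$. For $n=3$, we delete from $P_3$ the monomials with $\Delta=0$, which does not affect \eqref{homol}.

The nonzero divisors are bounded below by Liouville's argument. Let $n\le3$ and $L:=\max_i|j_i|$. The number $\Delta$ is an algebraic integer of degree at most $16$. Its conjugates are obtained by changing signs of square roots, so they have modulus at most $5\sqrt L$. If $\Delta\neq0$, the product of all its conjugates is a nonzero integer, and therefore
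\[
|\Delta|\ge(5\sqrt L)^{-15}.
\]
By \eqref{homol}, first $P_2$ and then $P_3$ are tempered.

\smallskip
\noindent{\bf Conclusion.}
Set $z:=\Phi(\zeta)$. By \eqref{apriori} and \eqref{multi}, $z=\zeta+\cO(\rho^2)$. In any given $H^s$, and for $\rho$ small, the functions $\zeta$ and $z$ are $C^1$ in time, and $\dot z-Z(z)$ is given by \eqref{defect}. By \eqref{taylor}, this expression is a fixed finite sum of tempered polynomials in $\zeta$, plus $\cO(\rho^5)$. The terms of degree at most three cancel by \eqref{homol}, and those of degree at least five are $\cO(\rho^5)$. Let $Q$ be the term of degree four. Since $Q(\zeta)=Q(z)+\cO(\rho^5)$ by \eqref{multi}, we obtain \eqref{NF}. \qed

{\footnotesize
\begin{thebibliography}{99}

\bibitem{ABZ} T. Alazard, N. Burq, C. Zuily, \emph{On the Cauchy problem for gravity water waves}, Invent. Math. 198 (2014), 71--163.

\bibitem{Bam99} D. Bambusi, \emph{Nekhoroshev theorem for small amplitude solutions in nonlinear Schr\"odinger equations}, Math. Z. 230 (1999), 345--387.

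\bibitem{Bam05} D. Bambusi, \emph{Galerkin averaging method and Poincar\'e normal form for some quasilinear PDEs}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 4 (2005), 669--702.

\bibitem{BdG} R. Berforini D'Aquino, R. Grande, \emph{Almost global large deviations principle for the KdV equation}, arXiv:2605.00484 (2026).

\bibitem{BFG} J. Bernier, E. Faou, B. Gr\'ebert, \emph{Rational normal forms and stability of small solutions to nonlinear Schr\"odinger equations}, Ann. PDE 6 (2020), Paper No. 14.

\bibitem{BG} J. Bernier, B. Gr\'ebert, \emph{Long time dynamics for generalized Korteweg--de Vries and Benjamin--Ono equations}, Arch. Ration. Mech. Anal. 241 (2021), 1139--1241.

\bibitem{BFP} M. Berti, R. Feola, F. Pusateri, \emph{Birkhoff normal form and long time existence for periodic gravity water waves}, Comm. Pure Appl. Math. 76 (2023), 1416--1494; arXiv:1810.11549.

\bibitem{BGMS} M. Berti, R. Grande, A. Maspero, G. Staffilani, \emph{Rogue waves and large deviations for 2D pure gravity deep water waves}, arXiv:2510.15159 (2025).

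\bibitem{BMV} M. Berti, A. Maspero, P. Ventura, \emph{On the analyticity of the Dirichlet--Neumann operator and Stokes waves}, Rend. Lincei Mat. Appl. 33 (2022), 611--650; arXiv:2201.04675.

\bibitem{Bou} J. Bourgain, \emph{On diffusion in high-dimensional Hamiltonian systems and PDE}, J. Anal. Math. 80 (2000), 1--35.

\bibitem{CS} W. Craig, C. Sulem, \emph{Numerical simulation of gravity waves}, J. Comput. Phys. 108 (1993), 73--83.

\bibitem{CS16} W. Craig, C. Sulem, \emph{Mapping properties of normal forms transformations for water waves}, Boll. Unione Mat. Ital. 9 (2016), 289--318.

\bibitem{CW} W. Craig, P. Worfolk, \emph{An integrable normal form for water waves in infinite depth}, Physica D 84 (1995), 513--531.

\bibitem{DGV} G. Dematteis, T. Grafke, E. Vanden-Eijnden, \emph{Rogue waves and large deviations in deep sea}, Proc. Natl. Acad. Sci. USA 115 (2018), 855--860.

\bibitem{DLZ} A. I. Dyachenko, Y. V. Lvov, V. E. Zakharov, \emph{Five-wave interaction on the surface of deep fluid}, Physica D 87 (1995), 233--261.

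\bibitem{DZ} A. I. Dyachenko, V. E. Zakharov, \emph{Is free-surface hydrodynamics an integrable system?}, Phys. Lett. A 190 (1994), 144--148.

\bibitem{FY} C. Fan, F. Ye, \emph{On a large deviation principle for 1d cubic NLS with optimal decaying data}, arXiv:2512.09599 (2025).

\bibitem{FG} R. Feola, F. Giuliani, \emph{Quasi-periodic traveling waves on an infinitely deep perfect fluid under gravity}, Mem. Amer. Math. Soc. 295 (2024); arXiv:2005.08280.

\bibitem{GGKS} M. A. Garrido, R. Grande, K. M. Kurianski, G. Staffilani, \emph{Large deviations principle for the cubic NLS equation}, Comm. Pure Appl. Math. 76 (2023), 4087--4136.

\bibitem{KP} S. Kuksin, J. P\"oschel, \emph{Invariant Cantor manifolds of quasi-periodic oscillations for a nonlinear Schr\"odinger equation}, Ann. of Math. 143 (1996), 149--179.

\bibitem{LW} R. Liang, Y. Wang, \emph{Large deviations principle for the cubic NLS equation with slowly decaying data}, arXiv:2512.07773 (2025).

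\bibitem{Zak} V. E. Zakharov, \emph{Stability of periodic waves of finite amplitude on the surface of a deep fluid}, J. Appl. Mech. Tech. Phys. 9 (1968), 190--194.

\end{thebibliography}
}

\end{document}
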